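\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Strong solutions of path-dependent SDEs with measurable drift and application to state-dependent delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
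By Veretennikov's theorem, an SDE with nondegenerate noise has a unique strong solution for every bounded Borel drift. By Tsirelson's example, this fails when the drift has memory. We find the exact regularity that the memory must have. For drifts $b(t,X_t,X)$ which are only Borel in the present state and have modulus of continuity $\rho$ in the past trajectory, we prove strong existence and pathwise uniqueness when $\int_0^1ds/\rho(s)=\infty$. The result holds in $\R^d$ with a path-dependent, Lipschitz, uniformly elliptic diffusion coefficient, and in Hilbert spaces with additive cylindrical noise. We then deduce well-posedness when the delay is an arbitrary Borel function of the present state, possibly vanishing. Finally, for every concave $\rho$ with $\int_0^1ds/\rho(s)<\infty$, we construct a scalar equation with no strong solution.
\end{abstract}

\section{Introduction}

This paper carries Veretennikov's theorem over to equations with memory, and determines how regular the dependence on the past has to be.

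In \cite{Zvo,Ver} it was proved that a nondegenerate SDE in $\R^d$ is strongly well posed for any bounded Borel drift $b(t,X_t)$. Unbounded drifts are treated in \cite{KR} and, under a moment condition on the Girsanov density, in the preprint \cite{Ust}. In \cite{HCR} it is shown that pathwise uniqueness can fail in every H\"older space of negative order. In Hilbert spaces, \cite{DFPR} covers bounded Borel drifts for almost every initial point, and \cite{ABGS} covers H\"older drifts for every initial point. In all these works the drift has no memory.

With memory, a bounded drift may admit no strong solution \cite{Tsi}. Weak well-posedness for H\"older path-dependent coefficients is studied in \cite{KuS}. The strong results closest to ours are \cite{Bac,Hua} in $\R^d$ and \cite{HW} in Hilbert spaces (see also \cite{ORT} for $d=1$). There the drift is a sum
\begin{equation}\label{sum}
b_0(t,X_t)+b_1(t,X),
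\end{equation}
where $b_0$ is irregular and $b_1$ is a Lipschitz functional of the path, and the diffusion coefficient has no memory. This form lets one remove $b_0$ by Zvonkin's change of the state variable.

The form \eqref{sum} leaves out a basic class of models, those with state-dependent delay, such as
\begin{equation}\label{sdd}
dX_t=f\big(X_t,X_{t-\ell(X_t)}\big)\,dt+dW_t .
\end{equation}
Without noise, uniqueness holds for Lipschitz data and can fail for continuous histories \cite{Win,HKWW}. With noise the paths are never Lipschitz, so the drift is an irregular function of $X_t$ even if $f$ and $\ell$ are smooth, and this function is determined by the past of the solution. If $\inf\ell>0$, one can apply \cite{Ver} on successive time intervals. To our knowledge, pathwise uniqueness for \eqref{sdd} has been open when the delay is allowed to vanish.

We consider, in a real separable Hilbert space $H$, the equation
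\begin{equation}\label{sde}
dX_t=\big(AX_t+b(t,X_t,X)\big)\,dt+\Phi(t,X)\,dW_t,\qquad X_0=x_0 .
\end{equation}
Either $H=\R^d$, $A=0$ and $\Phi$ is a Lipschitz, uniformly elliptic functional of the path, or $A$ generates a contraction semigroup and $\Phi$ is the identity. The drift $b(t,y,\x)$ is Borel, has linear growth, and has a concave modulus of continuity $\rho$ in the path $\x$. Nothing else is required of its dependence on $y$. We prove that \eqref{sde} has a pathwise unique strong solution, for every $x_0$, if
\begin{equation}\label{osg}
\int_0^1\frac{ds}{\rho(s)}=\infty .
\end{equation}
This settles \eqref{sdd} for Lipschitz $f$ and every Borel $\ell\ge0$. Conversely, for each $\rho$ violating \eqref{osg} we construct a drift for which no strong solution exists. Thus the noise removes all need for regularity in the present state, and does not improve at all on Osgood's deterministic condition in the past. We do not treat locally unbounded drifts, as \cite{Bac,Hua} do in the case \eqref{sum}, nor multiplicative noise in infinite dimension.

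One of our estimates has an analogue in the version of the functional It\=o calculus of \cite{Dup,CF} developed by Rosestolato \cite{Ros}. There the Feynman--Kac functional $\varphi(t,\x)$ of a path-dependent SDE is studied on the ordinary space of continuous paths. Its derivative along a step $\one_{[t,T]}v$ is reached through continuous approximations of the step, and is shown to give the integrand in the martingale representation of $\varphi(\cdot,X)$. Our data are too rough for the theorems of \cite{Ros}, but we prove a finite-difference estimate which resembles this identity: the increment of $\varphi$ along a step is controlled by a martingale increment of $\varphi(\cdot,X)$ (Proposition~\ref{step}). Martingale increments on different time scales are orthogonal. Hence $n$ dyadic scales cost a factor $\sqrt n$ rather than $n$, which is exactly the loss that a uniqueness proof can afford. No second derivative of $\varphi$ and no change of variable is needed.

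Some other ingredients are borrowed. The dyadic decomposition of the drift into martingale differences and predictable terms comes from the stochastic sewing of \cite{Le}. A critical logarithmic loss is also tolerated in the uniqueness proofs of \cite{Dav,ABLM}. The couplings by change of measure are of the kind used in \cite{ATW,KuS}, the freezing of the diffusion coefficient follows \cite{FP}, and the use of a unitary dilation follows \cite{HS}. The counterexample is a continuous variant of the one in \cite{Tsi}.

\bigskip
Section~\ref{s2} fixes the notation and gives two estimates for the driftless equation. Section~\ref{s3} contains the well-posedness result (Theorem~\ref{main}). Section~\ref{s4} applies it to state-dependent delays (Corollary~\ref{delay}). Section~\ref{s5} shows that \eqref{osg} is necessary (Theorem~\ref{sharp}), and that the delay cannot be an arbitrary Lipschitz functional of the past (Corollary~\ref{sharpdelay}).

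\section{Preliminaries}\label{s2}

\subsection{Notation}

Fix $T>0$ and put $\W:=C([0,T],H)$. For $\x\in\W$, we write $\x_{t\wedge\cdot}$ for the path stopped at $t$ and $|\x|_t:=\sup_{s\le t}|\x(s)|$. A function of $(t,\x)$ is \emph{non-anticipative} if it does not change when $\x$ is replaced by $\x_{t\wedge\cdot}$. The total variation norm of a measure is denoted by $\|\cdot\|$, and $\mathcal N(a,\Sigma)$ is the Gaussian law with mean $a$ and covariance $\Sigma$.

A \emph{modulus} is a continuous, concave, nondecreasing function $\rho\colon[0,\infty)\to[0,\infty)$ vanishing only at $0$. Then $\rho(s)/s$ is nonincreasing. We call $\rho$ an \emph{Osgood modulus} if \eqref{osg} holds.

Filtrations $(\F_t)$ satisfy the usual conditions, and $W$ is a cylindrical $(\F_t)$-Wiener process on $H$. Let $S$ be the semigroup generated by $A$. A \emph{solution} of \eqref{sde} is a continuous adapted process such that
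\[
X_t=S(t)x_0+\int_0^tS(t-s)b(s,X_s,X)\,ds+\int_0^tS(t-s)\Phi(s,X)\,dW_s .
\]
It is \emph{strong} if it is adapted to the augmented filtration of $W$. We use the Yamada--Watanabe theorem in the general form of \cite{Kur}: existence on some probability space and pathwise uniqueness imply uniqueness in law and existence of a strong solution.

\subsection{The driftless equation}

\begin{assumption}\label{noise}
One of the following holds, with a constant $M\ge1$.
\begin{enumerate}[(i)]
\item $H=\R^d$ and $A=0$. The map $\Phi\colon[0,T]\times\W\to\R^{d\times d}$ is Borel, its values are invertible, and
\[
|\Phi(t,\x)|\le M,\qquad|\Phi(t,\x)^{-1}|\le M,\qquad|\Phi(t,\x)-\Phi(t,\x')|\le M|\x-\x'|_t .
\]
\item $S$ is a strongly continuous contraction semigroup, $\Phi$ is the identity, and $\int_0^tS(t-s)\,dW_s$ is $H$-valued and has a continuous version.
\end{enumerate}
\end{assumption}

This assumption is in force in Sections~\ref{s2}--\ref{s4}. The letter $C$ denotes constants depending only on $M$, $T$ and, in case (i), $d$. We write $O(a)$ for a quantity of norm at most $Ca$.

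For $(u,\x)\in[0,T]\times\W$, let $Z^{u,\x}$ be the unique solution of
\begin{equation}\label{free}
Z_{u\wedge\cdot}=\x_{u\wedge\cdot},\qquad Z_t=S(t-u)\x(u)+\int_u^tS(t-s)\Phi(s,Z)\,dW_s\quad(t\ge u).
\end{equation}
The strong Markov property holds on path space: if $X$ solves \eqref{free} from time $0$ and $u$ is a stopping time, the conditional law of $X$ given $\F_u$ is the law of $Z^{v,\x}$ evaluated at $(v,\x)=(u,X)$. We say that a process solves \eqref{free} \emph{with drift $a$} if the term $\int_u^tS(t-s)a_s\,ds$ is added to the right-hand side.

\begin{lemma}\label{pinsker}
Let $Z'$ solve \eqref{free} on $[u,r]$ with a progressively measurable drift $a$. Then
\[
\big\|\operatorname{Law}(Z'_{r\wedge\cdot})-\operatorname{Law}(Z^{u,\x}_{r\wedge\cdot})\big\|\le M\Big(\E\int_u^r|a_s|^2ds\Big)^{1/2}.
\]
The same holds conditionally on $\F_u$ if $u$ is a stopping time and $r,\x$ are $\F_u$-measurable.
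\end{lemma}

\begin{proof}
Suppose first that $\int_u^r|a_s|^2ds$ is bounded. By Girsanov's theorem, $Z'$ solves \eqref{free} under an equivalent measure $\mathbb Q$ which agrees with $\PP$ on $\F_u$, and
\[
\E\log\frac{d\PP}{d\mathbb Q}=\frac12\,\E\int_u^r|\Phi(s,Z')^{-1}a_s|^2ds .
\]
Pinsker's inequality gives the claim. In general, switch off $a$ when $\int_u^\cdot|a_s|^2ds$ reaches $k$, continue without drift, and let $k\to\infty$. The conditional statement is proved in the same way.
\end{proof}

In case (i), if $\Sigma,\Sigma'\ge\delta M^{-2}I$, differentiating the Gaussian density along a segment gives
\begin{equation}\label{gauss}
\|\mathcal N(a,\Sigma)-\mathcal N(a',\Sigma')\|\le C\big(\delta^{-1/2}|a-a'|+\delta^{-1}|\Sigma-\Sigma'|\big).
\end{equation}

\begin{lemma}\label{frozen}
In case (i), fix $r\in(0,T]$ and put $\Sigma(u,\x):=\int_u^r\Phi\Phi^*(s,\x_{u\wedge\cdot})\,ds$ for $u<r$. Then
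\[
\big\|\operatorname{Law}(Z_r^{u,\x})-\mathcal N(\x(u),\Sigma(u,\x))\big\|\le C(r-u)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $Z:=Z^{u,\x}$, $\delta_j:=2^{-j}(r-u)$, $u_j:=r-\delta_j$, and $\nu_j:=\E\,\mathcal N(Z_{u_j},\Sigma(u_j,Z))$. Conditioning on $\F_{u_j}$ shows that $\nu_j=\E\,\mathcal N(\zeta_j,\Sigma_j)$, where
\[
\zeta_j:=Z_{u_j}+\int_{u_j}^{u_{j+1}}\Phi(s,Z_{u_j\wedge\cdot})\,dW_s,\qquad\Sigma_j:=\int_{u_{j+1}}^r\Phi\Phi^*(s,Z_{u_j\wedge\cdot})\,ds .
\]
Since $\E|Z-Z_{u_j\wedge\cdot}|_r^2\le C\delta_j$, we have
\[
\E|\zeta_j-Z_{u_{j+1}}|\le C\delta_j,\qquad\E|\Sigma_j-\Sigma(u_{j+1},Z)|\le C\delta_j^{3/2}.
\]
By \eqref{gauss}, $\|\nu_j-\nu_{j+1}\|\le C\delta_j^{1/2}$. Hence $\nu_j$ converges in total variation to a limit within distance $C\delta_0^{1/2}$ of $\nu_0$. It also converges weakly to the law of $Z_r$.
\end{proof}

\section{A path-dependent Veretennikov theorem}\label{s3}

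In this section we prove that \eqref{sde} is well posed for the following drifts.

\begin{assumption}\label{drift}
The function $b\colon[0,T]\times H\times\W\to H$ is Borel and non-anticipative, and satisfies:
\begin{enumerate}[(i)]
\item $|b(t,y,\x)|\le M(1+|y|+|\x|_t)$;
\item for each $R>0$ there is an Osgood modulus $\rho_R$ such that
\[
|b(t,y,\x)-b(t,y,\x')|\le\rho_R(|\x-\x'|_t)\qquad\text{whenever }|y|,|\x|_t,|\x'|_t\le R .
\]
\end{enumerate}
\end{assumption}

\begin{example}
Let $b_1,b_2$ be bounded non-anticipative Borel functionals, Lipschitz in the path uniformly in time, and let $B\subset H$ be any Borel set. Then
\[
b(t,y,\x):=\one_B(y)\,b_1(t,\x)+\one_{H\setminus B}(y)\,b_2(t,\x)
\]
satisfies Assumption~\ref{drift}. The jump across $\partial B$ depends on the past, so in general $b$ is not of the form \eqref{sum}.
\end{example}

\begin{example}
Let $g(t,\x)$ be bounded, Borel and non-anticipative. Suppose that, for an Osgood modulus $\rho$, we have $|g(t,\x)-g(t,\x')|\le\rho(|\x-\x'|_t)$ \emph{for those pairs of paths with $\x(t)=\x'(t)$}. Put $b(t,y,\x):=g(t,\x+y-\x(t))$. Then $b(t,\x(t),\x)=g(t,\x)$, and Assumption~\ref{drift} holds with $\rho_R=2\rho$.
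\end{example}

Our main result is the following.

\begin{theorem}\label{main}
Under Assumptions~\ref{noise} and~\ref{drift}, for every $x_0\in H$, equation \eqref{sde} has a strong solution, and pathwise uniqueness holds.
\end{theorem}

We reach the proof through three propositions. In all of them we suppose that $|b|\le M$, and that one Osgood modulus $\rho$ serves for all $R$. For an integer $n\ge1$ we put
\[
\eps:=2^{-n},\qquad\Lambda=\Lambda_n:=n+\eps^{-2}\rho(\eps^2).
\]
The constants $C$ will not depend on $n$. Since $\rho(s)\le\Lambda(s+\eps^2)$ for all $s\ge0$,
\begin{equation}\label{lip}
|b(t,y,\x)-b(t,y,\x')|\le\Lambda\big(|\x-\x'|_t+\eps^2\big).
\end{equation}
Moreover,
\begin{equation}\label{div}
\sum_{n\ge1}\Lambda_n^{-1}=\infty .
\end{equation}
Indeed, the sequence $a_n:=4^{-n}/\rho(4^{-n})$ is nonincreasing, and $\sum_na_n=\infty$ by \eqref{osg}. By Cauchy's condensation test, the numbers $\alpha_k:=2^ka_{2^k}$ have infinite sum. So do the numbers $\alpha_k/(1+\alpha_k)=2^k/\Lambda_{2^k}$, and the same test gives \eqref{div}.

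For $0\le u<r\le T$, $\x\in\W$ and $z\in H$, define
\begin{equation}\label{phi}
\varphi_r(u,\x,z):=\E\,b\big(r,\,Z_r^{u,\x}-S(r-u)z,\,Z^{u,\x}\big).
\end{equation}
For $z=0$ this is the Feynman--Kac functional of \eqref{free} with terminal value $\x\mapsto b(r,\x(r),\x)$. The variable $z$ displaces the present state by the step $-\one_{[u,T]}z$, transported by the semigroup. By the Markov property,
\begin{equation}\label{flow}
\varphi_r(u,\x,z)=\E\,\varphi_r\big(m,Z^{u,\x},S(m-u)z\big)\qquad(u\le m<r).
\end{equation}

\begin{proposition}\label{reg}
Let $\delta:=r-u\ge\eps^2/2$. For $\x,\x'\in\W$ and $z,z'\in H$, put
\[
y:=(\x'(u)-z')-(\x(u)-z),\qquad p:=|\x-\x'|_u+|z-z'|.
\]
Then
\begin{equation}\label{R}
|\varphi_r(u,\x,z)-\varphi_r(u,\x',z')|\le C\delta^{-1/2}|y|+C\Lambda(p+\eps^2).
\end{equation}
\end{proposition}

\begin{proof}
Write $Z:=Z^{u,\x}$, and note that $|y|\le p$.

\smallskip
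\emph{Case (ii).} Let $Z'$ solve \eqref{free} from $(u,\x')$ with drift $a_s:=-\delta^{-1}S(s-u)y$. For $s\in[u,r]$,
\[
Z'_s-Z_s=S(s-u)\big(\x'(u)-\x(u)-\delta^{-1}(s-u)y\big).
\]
Hence $Z'_r-S(\delta)z'=Z_r-S(\delta)z$ and $|Z'-Z|_r\le2p$. The quantity $\E\,b(r,Z'_r-S(\delta)z',Z')$ is within $\Lambda(2p+\eps^2)$ of $\varphi_r(u,\x,z)$, by \eqref{lip}. It is within $C\delta^{-1/2}|y|$ of $\varphi_r(u,\x',z')$, by Lemma~\ref{pinsker}.

\smallskip
\emph{Case (i).} Let $\eta:=\eps^4<\delta$ and $v:=r-\eta$. We first estimate $\varphi_r$ at time $v$. For any path $\mathbf y$ we have $\E|Z^{v,\mathbf y}-\mathbf y_{v\wedge\cdot}|_r\le C\eps^2$. Therefore, by \eqref{lip} and Lemma~\ref{frozen},
\[
\varphi_r(v,\mathbf y,z)=\int b(r,\cdot,\mathbf y_{v\wedge\cdot})\,d\mathcal N\big(\mathbf y(v)-z,\Sigma(v,\mathbf y)\big)+O(\Lambda\eps^2).
\]
Since $|\Sigma(v,\mathbf y)-\Sigma(v,\mathbf y')|\le C\eta|\mathbf y-\mathbf y'|_v$, it follows from \eqref{gauss} and \eqref{lip} that
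\begin{equation}\label{last}
|\varphi_r(v,\mathbf y,z)-\varphi_r(v,\mathbf y',z')|\le C\eta^{-1/2}|\mathbf y'(v)-z'-\mathbf y(v)+z|+C\Lambda\big(|\mathbf y-\mathbf y'|_v+\eps^2\big).
\end{equation}

Now let $Z'$ solve \eqref{free} from $(u,\x')$ on $[u,v]$ with the feedback drift
\[
a_s:=-\frac{R_s}{r-s},\qquad R_s:=(Z'_s-z')-(Z_s-z).
\]
This is an SDE with Lipschitz coefficients. With $G_s:=\Phi(s,Z')-\Phi(s,Z)$, we have $R_u=y$ and $dR_s=-(r-s)^{-1}R_s\,ds+G_s\,dW_s$. Moreover,
\[
|G_s|\le M|Z'-Z|_s\le M\Big(p+\sup_{[u,s]}|R|\Big).
\]
In It\=o's formula for $|R|^2$ the feedback term is nonpositive. The Burkholder--Davis--Gundy and Gronwall inequalities then give $\E|Z'-Z|_v^2\le Cp^2$. Solving the linear equation for $R$, we get
\[
R_s=(r-s)\Big(\frac y\delta+\int_u^s\frac{G_q}{r-q}\,dW_q\Big),\qquad\E|R_s|^2\le\frac{(r-s)^2}{\delta^2}|y|^2+Cp^2(r-s).
\]
As $\log(\delta/\eta)\le Cn$, this yields
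\[
\E\int_u^v|a_s|^2ds\le\delta^{-1}|y|^2+Cnp^2,\qquad\eta^{-1/2}\,\E|R_v|\le\delta^{-1/2}|y|+Cp .
\]
By the first bound, \eqref{flow} and Lemma~\ref{pinsker}, $\E\,\varphi_r(v,Z',z')$ is within $C(\delta^{-1/2}|y|+\sqrt n\,p)$ of $\varphi_r(u,\x',z')$. By the second bound and \eqref{last}, it is within $C\delta^{-1/2}|y|+C\Lambda(p+\eps^2)$ of $\E\,\varphi_r(v,Z,z)=\varphi_r(u,\x,z)$.
\end{proof}

The factor $\delta^{-1/2}$ in \eqref{R} is critical for our purpose. We improve it by a weight which is square-summable over dyadic values of $\delta$. With $m:=(u+r)/2$, put
\begin{equation}\label{Gamma}
\Gamma_r(u,\x):=\Big(\E\big|\varphi_r(m,Z^{u,\x},0)-\varphi_r(u,\x,0)\big|^2\Big)^{1/2}.
\end{equation}

\begin{proposition}\label{step}
If $\delta:=r-u\ge\eps^2$ and $|z|,|z'|\le\eps$, then
\[
|\varphi_r(u,\x,z)-\varphi_r(u,\x,z')|\le C\Big(\frac{\Gamma_r(u,\x)}{\sqrt\delta}+\frac\eps\delta+\Lambda\Big)|z-z'|+C\Lambda\eps^2 .
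\]
\end{proposition}

\begin{proof}
Put $w:=z-z'$, $\bar z:=S(\delta/2)z$, $\bar z':=S(\delta/2)z'$ and $Z:=Z^{u,\x}$. We replace the step by a ramp: let $Z'$ solve \eqref{free} from $(u,\x)$ on $[u,m]$ with drift $a_s:=2\delta^{-1}S(s-u)w$. Then
\[
Z'_s-Z_s=\frac{2(s-u)}\delta S(s-u)w+\int_u^s\big(\Phi(q,Z')-\Phi(q,Z)\big)\,dW_q,
\]
where the integral vanishes in case (ii). By Doob's and Gronwall's inequalities,
\[
\E|Z'-Z|_m^2\le C|w|^2,\qquad\E\big|(Z'_m-\bar z)-(Z_m-\bar z')\big|^2\le C\delta|w|^2 .
\]
Proposition~\ref{reg}, applied at time $m$, gives
\begin{equation}\label{l2}
\big\|\varphi_r(m,Z',\bar z)-\varphi_r(m,Z,\bar z')\big\|_{L^2(\Omega)}\le C\Lambda(|w|+\eps^2).
\end{equation}
Let $\mathcal E$ be the Girsanov density which removes the drift $a$. We have
\[
\int_u^m|\Phi(s,Z')^{-1}a_s|^2ds\le2M^2|w|^2/\delta\le8M^2,
\]
so that $\E(\mathcal E-1)^2\le\exp(2M^2|w|^2/\delta)-1\le C|w|^2/\delta$. By \eqref{flow}, $\varphi_r(u,\x,z)=\E[\mathcal E\,\varphi_r(m,Z',\bar z)]$. Using \eqref{l2}, $\E\,\mathcal E=1$ and \eqref{flow} again, we obtain
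\[
\varphi_r(u,\x,z)-\varphi_r(u,\x,z')=\E\Big[(\mathcal E-1)\big(\varphi_r(m,Z,\bar z')-\varphi_r(u,\x,z')\big)\Big]+O\big(\Lambda(|w|+\eps^2)\big).
\]
By Proposition~\ref{reg}, replacing $\bar z'$ and $z'$ by $0$ changes the second factor in the expectation by at most $C(\delta^{-1/2}+\Lambda)\eps$. The $L^2$ norm of this factor is thus at most $\Gamma_r(u,\x)+C(\delta^{-1/2}+\Lambda)\eps$. We conclude by the Cauchy--Schwarz inequality and $\eps\le\sqrt\delta$.
\end{proof}

\begin{remark}
For $A=0$ and smooth data, the Clark--Ocone formula of \cite[Section 4]{Ros} writes the difference in \eqref{Gamma} as a stochastic integral over $[u,m]$. Its integrand is the derivative of $\varphi_r$ along the steps $\one_{[s,T]}\Phi$. So $\Gamma_r/\sqrt\delta$ is, up to a constant, the quadratic mean of that derivative. Proposition~\ref{step} is the part of this identity which survives for rough data.
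\end{remark}

We also need a maximal inequality.

\begin{lemma}\label{max}
Let $(\xi_t)_{t\le\theta}$ be a measurable, $(\mathcal G_t)$-adapted process with values in a Hilbert space. Suppose that $\xi_t=0$ for $t<\delta$ and $\E[\xi_t|\mathcal G_{t-\delta}]=0$ for $t\ge\delta$. Put $N_t:=\int_0^t\xi_s\,ds$. Then, for every deterministic partition $(t_i)$ of $[0,\theta]$,
\[
\E\sup_{t\le\theta}|N_t|^2+\E\sum_i|N_{t_{i+1}}-N_{t_i}|^2\le C\delta\int_0^\theta\E|\xi_t|^2dt .
\]
\end{lemma}

\begin{proof}
Extend $\xi$ by $0$. Let $B_k$ and $\bar B_k$ be the integrals of $\xi$ and of $|\xi|$ over $[k\delta,(k+1)\delta]$. Both $(B_{2k})$ and $(B_{2k+1})$ are martingale difference sequences, and between grid points $N$ moves by at most $\max_k\bar B_k$. By Doob's inequality,
\[
\E\sup_t|N_t|^2\le C\sum_k\E\bar B_k^2\le C\delta\int_0^\theta\E|\xi_t|^2dt .
\]
To bound the second term, apply this to each process $\xi\one_{[t_i,t_{i+1})}$ and sum over $i$.
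\end{proof}

\begin{proposition}\label{uniq}
Let $\nu$ be a stopping time. Let $X,Y$ solve \eqref{sde}, with the same $W$ and $x_0$, and with $b$ replaced by $\one_{\{t<\nu\}}b$. Then $X=Y$ almost surely.
\end{proposition}

\begin{proof}
We show that, at distance $\eps$, the two solutions need a time of order $1/\Lambda$ to double their distance.

\smallskip
\emph{\underline{Step 1.} Reductions.} By Girsanov's theorem we pass to an equivalent measure under which $X$ solves the driftless equation. We keep the names $\PP$ and $W$ for the new measure and the new Wiener process. Now $Y$ solves \eqref{free} with a drift bounded by $C$, and $D:=X-Y$ satisfies
\[
D_t=\int_0^tS(t-s)(f_s+e_s)\,ds+\int_0^tS(t-s)G_s\,dW_s,
\]
where
\begin{gather*}
f_s:=\one_{\{s<\nu\}}\big(b(s,X_s,X)-b(s,Y_s,Y)\big),\qquad G_s:=\Phi(s,X)-\Phi(s,Y),\\
e_s:=-\one_{\{s<\nu\}}G_s\Phi(s,X)^{-1}b(s,X_s,X).
\end{gather*}
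We have $|G_s|+|e_s|\le C|D|_s$, and $G=e=0$ in case (ii).

By the Sz.-Nagy dilation theorem \cite[Theorem I.8.1]{SNF}, there is a strongly continuous unitary group $U$ on a Hilbert space containing $H$ such that $S(t)=\Pi U(t)$ on $H$ for $t\ge0$. Here $\Pi$ is the orthogonal projection onto $H$; the real case follows by complexification. In case (i) we take $U$ and $\Pi$ equal to the identity. Put
\[
K_t:=\int_0^tU(-s)(f_s+e_s)\,ds+\int_0^tG_s\,dW_s .
\]
Then $D_t=\Pi U(t)K_t$. It suffices to prove that $K=0$ on $[0,T']$ for each $T'<T$.

Let $\tau_n:=\inf\{t:|K_t|\ge2^{-n}\}\wedge T$. Fix $c\in(0,1]$ and put
\[
\theta=\theta_n:=c/\Lambda_n,\qquad\sigma:=\tau_{n+1}\wedge T',\qquad\tau:=\tau_n .
\]
We take $n$ so large that $\eps\le\sqrt c$ and $\theta\le T-T'$. For $t\in[0,\theta]$, define
\[
L_t:=K_{(\sigma+t)\wedge\tau}-K_\sigma,\qquad z_t:=\Pi U(\sigma+t)K_{(\sigma+t)\wedge\tau}.
\]
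Then $z_t=D_{\sigma+t}$ when $\sigma+t\le\tau$. For $s\le t$ we have $z_t-S(t-s)z_s=\Pi U(\sigma+t)(L_t-L_s)$, and therefore
\begin{equation}\label{z}
|z_t|\le\eps,\qquad|L_t-L_s|\le2\eps,\qquad|z_t-S(t-s)z_s|\le|L_t-L_s| .
\end{equation}
In Steps 2--4 we prove, with $C$ independent of $n$ and $c$, that
\begin{equation}\label{claim}
\E\sup_{t\le\theta}|L_t|\le C\sqrt c\,\eps .
\end{equation}
We shall use the quantity
\[
q:=\sup\E\sum_i|L_{t_{i+1}}-L_{t_i}|^2,
\]
where the supremum is over deterministic partitions of $[0,\theta]$. It is finite because $f,e,G$ are bounded.

\smallskip
\emph{\underline{Step 2.} Dyadic decomposition.} For $t\in[0,\theta]$ write $r:=\sigma+t$ and
\[
g_t:=b(r,X_r,X)-b(r,Y_r,Y).
\]
Let $\delta_j:=2^{-j}$, so that $\delta_{2n}=\eps^2$. For $0\le j\le2n$ and $t\ge\delta_j$, the time $u_j:=r-\delta_j\ge\sigma$ is a stopping time, and we put
\[
\psi^j_t:=\varphi_r(u_j,X,0)-\varphi_r(u_j,X,z_{t-\delta_j}).
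\]
For $j<2n$ and $t\ge\delta_j$, put
\begin{gather*}
\hat\psi^j_t:=\varphi_r(u_{j+1},X,0)-\varphi_r\big(u_{j+1},X,S(\delta_{j+1})z_{t-\delta_j}\big),\\
\xi^j_t:=\hat\psi^j_t-\psi^j_t,\qquad\beta^j_t:=\psi^{j+1}_t-\hat\psi^j_t .
\end{gather*}
By \eqref{flow} and the strong Markov property, $\psi^j_t=\E[\hat\psi^j_t|\F_{u_j}]$. At the last level, for $t\ge\eps^2$, put
\[
\xi^{2n}_t:=g_t-\E[g_t|\F_{u_{2n}}],\qquad\beta^{2n}_t:=\E[g_t|\F_{u_{2n}}]-\psi^{2n}_t,
\]
using a jointly measurable version of the conditional expectation. Set $\xi^j_t=\beta^j_t=0$ for $t<\delta_j$. If $j(t)$ is the least $j$ with $\delta_j\le t$, then
\begin{equation}\label{dec}
g_t=\psi_t^{j(t)}+\sum_{j=0}^{2n}(\xi^j_t+\beta^j_t)\qquad(t\ge\eps^2).
\end{equation}

For $j<2n$ and $t\ge\delta_j$, let
\[
k^j_t:=\frac{\Gamma_r(u_{j+1},X)}{\sqrt{\delta_j}}+\frac\eps{\delta_j}+\Lambda,\qquad w_j:=\Big(\delta_j\int_{\delta_j}^\theta\E(k_t^j)^2\,dt\Big)^{1/2},
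\]
with $w_j:=0$ if $\delta_j>\theta$. Proposition~\ref{step} at time $u_{j+1}$, together with \eqref{z}, gives
\begin{equation}\label{levels}
\E|\xi^j_t|^2\le\E|\hat\psi^j_t|^2\le C\eps^2\,\E(k^j_t)^2,\qquad|\beta^j_t|\le Ck^j_t\,|L_{t-\delta_{j+1}}-L_{t-\delta_j}|+C\Lambda\eps^2 .
\end{equation}
Fix $t$. The number $\E\,\Gamma_r(u_{j+1},X)^2$ is the mean square of the increment over $[u_{j+1},u_{j+2}]$ of the martingale closed by $b(r,X_r,X)$. These increments are orthogonal, so
\[
\sum_{j:\,\delta_j\le t}\E\,\Gamma_r(u_{j+1},X)^2\le M^2 .
\]
Apply the Cauchy--Schwarz inequality in $j$ to the first term of $k^j_t$, and sum geometric series for the other two. Since $n\theta\le\Lambda\theta=c$, we find
\begin{equation}\label{w}
\sum_{j<2n}w_j\le M\sqrt{2n\theta}+\eps\sqrt\theta\sum_{j<2n}\delta_j^{-1/2}+\Lambda\sqrt\theta\sum_{j:\,\delta_j\le\theta}\delta_j^{1/2}\le C\sqrt c .
\end{equation}

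\smallskip
\emph{\underline{Step 3.} Martingale and finite variation parts.} Let $\kappa:=(\tau\wedge\nu-\sigma)^+$ and
\[
N_t:=\sum_{j=0}^{2n}\int_0^tU(-\sigma-s)\xi^j_s\,ds,\qquad J_t:=N_{t\wedge\kappa}+\int_\sigma^{(\sigma+t)\wedge\tau}G_s\,dW_s,\qquad V:=L-J .
\]
Lemma~\ref{max} applies to the $j$-th summand of $N$, with $\mathcal G_t=\F_{\sigma+t}$ and $\delta=\delta_j$. Its right-hand side is at most $C\eps^2w_j^2$ for $j<2n$, by \eqref{levels}. It is at most $C\eps^2\theta$ for $j=2n$, because $\xi^{2n}$ is bounded. We add these bounds by Minkowski's inequality and \eqref{w}. Stopping $N$ at $\kappa$ increases a sum of squared increments by at most $4\sup_t|N_t|^2$. Finally, $|G|\le C\eps$ before $\tau$. Hence, for every partition,
\begin{equation}\label{J}
\E\sup_{t\le\theta}|J_t|^2+\E\sum_i|J_{t_{i+1}}-J_{t_i}|^2\le Cc\,\eps^2 .
\end{equation}

The process $V$ is absolutely continuous, and $V_0=0$. By \eqref{dec}, its total variation $\operatorname{Var}V$ is bounded by the sum of five contributions.
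\begin{enumerate}[(a)]
\item The term $e$ contributes at most $C\eps\theta$.
\item The term $g_t$ for $t<\eps^2$ contributes at most $C\eps^2\le C\sqrt c\,\eps$.
\item As $\delta_{j(t)}>t/2$, Proposition~\ref{reg} gives $|\psi^{j(t)}_t|\le C(t^{-1/2}+\Lambda)\eps$. The contribution is at most $C\sqrt c\,\eps$.
\item Let $\eps^2\le t<\kappa$ and $u:=u_{2n}$. Then $z_{t-\eps^2}=D_u$ and $|D|_u\le\eps$, and
\[
\beta^{2n}_t=\big(\varphi_r(u,X,D_u)-\varphi_r(u,Y,0)\big)+\big(\varphi_r(u,Y,0)-\E[b(r,Y_r,Y)|\F_u]\big).
\]
The first bracket is $O(\Lambda\eps)$ by Proposition~\ref{reg}, in which $y=0$. The second is $O(\eps)$ by Lemma~\ref{pinsker}. The contribution is at most $Cc\,\eps$.
\item Let $j<2n$ and $\delta_j\le\theta$. Grouping the values of $t$ by their residue modulo $\delta_{j+1}$ shows that
\[
\int_{\delta_j}^\theta\E|L_{t-\delta_{j+1}}-L_{t-\delta_j}|^2dt\le\delta_{j+1}\,q .
\]
By \eqref{levels} and the Cauchy--Schwarz inequality, $\E\int_0^\theta|\beta^j_t|\,dt\le Cw_j\sqrt q+Cc\,\eps^2$. By \eqref{w} and $n\eps\le1$, the sum over $j$ is at most $C\sqrt c\,(\sqrt q+\eps)$.
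\end{enumerate}
Altogether,
\begin{equation}\label{V}
\E\operatorname{Var}V\le C\sqrt c\,(\sqrt q+\eps).
\end{equation}

\smallskip
\emph{\underline{Step 4.} The bound on $q$.} Let $\Delta$ denote the increment over an interval. Since $|\Delta L|\le2\eps$,
\[
|\Delta L|^2\le|\Delta L|\,|\Delta J|+2\eps|\Delta V|,\qquad\text{hence}\qquad|\Delta L|^2\le|\Delta J|^2+4\eps|\Delta V| .
\]
Sum over a partition and use \eqref{J} and \eqref{V}. This gives $q\le C\eps^2+C\eps\sqrt q$. As $q$ is finite, $q\le C\eps^2$. Now \eqref{claim} follows from \eqref{J} and \eqref{V}.

\smallskip
\emph{\underline{Step 5.} Conclusion.} Suppose that $K$ does not vanish almost surely on $[0,T']$. Then, for some $n_0$, the event $\Omega_0:=\{\tau_{n_0}\le T'\}$ has probability $p_0>0$. For $n\ge n_0$, on $\Omega_0\cap\{\tau_n-\tau_{n+1}<\theta_n\}$ we have $|L_\theta|\ge\eps/2$. By \eqref{claim}, this event has probability at most $C\sqrt c$ for all large $n$. Choose $c$ so that $C\sqrt c\le p_0/2$. Then, for some $n_1\ge n_0$,
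\[
T\ge\E\sum_{n\ge n_1}(\tau_n-\tau_{n+1})\ge\frac{p_0}2\sum_{n\ge n_1}\frac c{\Lambda_n},
\]
which contradicts \eqref{div}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Let $X,Y$ be solutions with the same $W$ and $x_0$. Fix $R>|x_0|$, and let $\nu$ be the first time at which $|X_t|\vee|Y_t|$ reaches $R$, or $T$ if there is none. Let $\pi_R$ be the projection of $H$ onto the closed ball of radius $R$, which is $1$-Lipschitz. The drift
\[
b_R(t,y,\x):=\one_{\{|y|\le R\}}\,b(t,y,\pi_R\circ\x)
\]
is bounded and has modulus $\rho_R$ on all of $\W$. Keep $X$ and $Y$ up to $\nu$, and continue them by the driftless equation. Proposition~\ref{uniq}, applied to $b_R$ with a larger $M$, gives $X=Y$ on $[0,\nu]$. Letting $R\to\infty$ proves pathwise uniqueness.

For existence, let $Z$ be the driftless solution starting from $x_0$. We have $\E\exp(\lambda|Z|_T^2)<\infty$ for some $\lambda>0$. This follows from the boundedness of $\Phi$ in case (i), and from Fernique's theorem in case (ii). By the linear growth of $b$, the process $\Phi(t,Z)^{-1}b(t,Z_t,Z)$ satisfies Novikov's condition on each sufficiently short interval. Its stochastic exponential is therefore a martingale \cite[Corollary 3.5.14]{KS}, and Girsanov's theorem gives a solution on some probability space. The Yamada--Watanabe theorem completes the proof.
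\end{proof}

\section{Application to state-dependent delays}\label{s4}

In this section we apply Theorem~\ref{main} to drifts containing convolutions of the path with measures. These are the drifts of \cite[Section 5]{Ros}, except that each measure may now depend on the present state.

\begin{assumption}\label{del}
${}$
\begin{enumerate}[(i)]
\item The history $\x^0\colon(-\infty,0]\to H$ is bounded and Borel, and $x_0=\x^0(0)$.
\item For $i=1,\dots,k$, $\mu_i(t,y,ds)$ is a Borel kernel of signed measures on $[0,\infty)$, indexed by $(t,y)\in[0,T]\times H$, with total variation at most $1$.
\item The function $f\colon[0,T]\times H\times H^k\to H$ is Borel and $|f(t,y,v)|\le M(1+|y|+|v|)$, where $|v|:=\max_i|v_i|$. On each bounded set, $f$ has an Osgood modulus in $v$, uniformly in $(t,y)$.
\end{enumerate}
\end{assumption}

For $\x\in\W$, let $\tilde\x$ be equal to $\x^0$ on $(-\infty,0)$ and to $\x$ on $[0,T]$.

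\begin{corollary}\label{delay}
Under Assumptions~\ref{noise} and~\ref{del}, equation \eqref{sde} with
\[
b(t,y,\x):=f\Big(t,y,\Big(\int_{[0,\infty)}\tilde\x(t-s)\,\mu_i(t,y,ds)\Big)_{i\le k}\Big)
\]
has a pathwise unique strong solution. In particular, this holds for the drift $f(t,X_t,\tilde X_{t-\ell(t,X_t)})$, for every Borel function $\ell\colon[0,T]\times H\to[0,\infty)$.
\end{corollary}

\begin{proof}
Each integral is Borel in $(t,y,\x)$, non-anticipative, and bounded by $|\x|_t\vee\sup|\x^0|$. For fixed $(t,y)$ it is $1$-Lipschitz in $\x$ with respect to $|\cdot|_t$. So Assumption~\ref{drift} holds. For the last statement, take for $\mu_1(t,y,\cdot)$ the Dirac measure at $\ell(t,y)$.
\end{proof}

\begin{example}
Take a bounded continuous real history with $\x^0(0)=1$ and $\x^0(-1+s)=-1+\frac32s^{1/3}$ for small $s\ge0$. For small $t$, both $1+t$ and $1+t-t^{3/2}$ solve $\dot x(t)=-\tilde x(t-|x(t)|)$. This is Winston's example \cite{Win,HKWW}. By Corollary~\ref{delay}, for every $\lambda>0$ the equation
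\[
dX_t=-\tilde X_{t-|X_t|}\,dt+\lambda\,dW_t
\]
has a unique strong solution on $[0,T]$, although its delay vanishes whenever $X_t=0$.
\end{example}

\begin{example}
Let $H=L^2(0,1)$ and let $A$ be the Dirichlet Laplacian. Then Assumption~\ref{noise}(ii) holds. Let $F\colon\R\to\R$ be Lipschitz and $\ell\colon H\to[0,\infty)$ Borel. The heat equation with space-time white noise
\[
\partial_tv(t,\zeta)=\partial_\zeta^2v(t,\zeta)+F\big(\tilde v(t-\ell(v(t,\cdot)),\zeta)\big)+\dot W(t,\zeta)
\]
has a pathwise unique strong solution for every bounded Borel history.
\end{example}

\section{The case $\int_0^1ds/\rho(s)<\infty$ and additive noise}\label{s5}

In this section $H=\R$, $A=0$, $\Phi=1$ and $x_0=0$. We show that Osgood's condition cannot be weakened, even for drifts which do not depend on the present state.

\begin{theorem}\label{sharp}
Let $\rho$ be a modulus with $\int_0^1ds/\rho(s)<\infty$. There is a bounded, continuous, non-anticipative function $b\colon[0,T]\times\W\to\R$ such that
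\[
|b(t,\x)-b(t,\x')|\le\rho(|\x-\x'|_t),
\]
and such that $dX_t=b(t,X)\,dt+dW_t$ has no strong solution. Pathwise uniqueness fails for this equation.
\end{theorem}

\begin{proof}
Put $\lambda_k:=2^{-k}$ and $h_k:=16\lambda_k/\rho(\lambda_k)$. Since $\int_{\lambda_{k+1}}^{\lambda_k}ds/\rho(s)\ge h_k/32$, the series $\sum_kh_k$ converges. Put $t_k:=\sum_{j\ge k}h_j$, and choose $k_0\ge0$ with $t_{k_0}\le T$. Let $\chi(a):=2\operatorname{dist}(a,\mathbb Z)$. For $k\ge k_0$ and $t\in[t_{k+1},t_k]$, define
\begin{equation}\label{b}
b(t,\x):=\frac{\rho(\lambda_k)}8\;\chi\Big(\frac{t-t_{k+1}}{h_k}\Big)\;\chi\Big(\frac{\x(t_{k+1})-\x(t_{k+2})}{\lambda_{k+1}}\Big).
\end{equation}
Set $b:=0$ for $t=0$ and for $t\ge t_{k_0}$. This function is bounded, continuous and non-anticipative. With $p:=|\x-\x'|_t$, the monotonicity and concavity of $\rho$ give
\[
|b(t,\x)-b(t,\x')|\le\frac{\rho(\lambda_k)}8\min\Big\{1,\frac{8p}{\lambda_k}\Big\}\le\rho(\lambda_k)\min\Big\{1,\frac p{\lambda_k}\Big\}\le\rho(p).
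\]

Let $X$ be any solution. Put
\[
\Theta_k:=\frac{X_{t_k}-X_{t_{k+1}}}{\lambda_k},\qquad\zeta_k:=\frac{W_{t_k}-W_{t_{k+1}}}{\lambda_k}.
\]
Since $\int_0^1\chi=1/2$, integrating the equation over $[t_{k+1},t_k]$ gives
\begin{equation}\label{rec}
\Theta_k=\chi(\Theta_{k+1})+\zeta_k\qquad(k\ge k_0).
\end{equation}
The variable $\zeta_j$ is independent of $\Theta_{j+1}$, and its variance $16/(\lambda_j\rho(\lambda_j))$ tends to infinity. Hence the law of $\Theta_j$ modulo $1$ converges in total variation to the uniform law on $\R/\mathbb Z$.

Let $\mathcal G_j$ be the $\sigma$-algebra generated by $W_t-W_{t_j}$, $t\ge t_j$. Then $\Theta_j$ is independent of $\mathcal G_j$, and $\zeta_{k_0},\dots,\zeta_{j-1}$ are $\mathcal G_j$-measurable. For each $\zeta\in\R$, the map $a\mapsto\chi(a)+\zeta$ of $\R/\mathbb Z$ preserves the uniform law. By \eqref{rec}, the conditional law of $\Theta_{k_0}$ modulo $1$ given $\mathcal G_j$ therefore converges in total variation to the uniform law. The $\sigma$-algebras $\mathcal G_j$ increase and generate that of $W$. By martingale convergence, $\Theta_{k_0}$ modulo $1$ is uniform and independent of $W$. So $X$ is not strong.

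A solution exists on some probability space by Girsanov's theorem. By the Yamada--Watanabe theorem, pathwise uniqueness must fail.
\end{proof}

The same example shows that it is essential, in Corollary~\ref{delay}, that the delay depend on the path only through its present value.

\begin{corollary}\label{sharpdelay}
Let $\alpha\in(0,1)$ and $\x^0(s):=(|s|\wedge1)^\alpha$. There is a bounded, continuous, non-anticipative function $\ell\colon[0,T]\times\W\to[0,\infty)$, Lipschitz in the path uniformly in time, such that
\[
dX_t=\tilde X_{t-\ell(t,X)}\,dt+dW_t
\]
has no strong solution.
\end{corollary}

\begin{proof}
Let $b$ be given by \eqref{b} with $\rho(s)=s^\alpha$, so that $0\le b\le1/8$. Put $\ell(t,\x):=t+b(t,\x)^{1/\alpha}$. For $t\in[t_{k+1},t_k]$, the function $b(t,\cdot)^{1/\alpha}$ is a constant not exceeding $\lambda_k$ times
\[
\chi\big((\x(t_{k+1})-\x(t_{k+2}))/\lambda_{k+1}\big)^{1/\alpha}.
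\]
It is thus Lipschitz with constant at most $8/\alpha$. Since $X_0=0$, we have $\tilde X_{t-\ell(t,X)}=\x^0(-b(t,X)^{1/\alpha})=b(t,X)$, and Theorem~\ref{sharp} applies.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABGS} L. Anzeletti, O. Butkovsky, M. Gerencs\'er, A. Shaposhnikov. Uniqueness for stochastic differential equations in Hilbert spaces with irregular drift. arXiv:2512.25003.
\bibitem{ATW} M. Arnaudon, A. Thalmaier, F.-Y. Wang. Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. \emph{Bull. Sci. Math.} 130, 2006.
\bibitem{ABLM} S. Athreya, O. Butkovsky, K. L\^e, L. Mytnik. Well-posedness of stochastic heat equation with distributional drift and skew stochastic heat equation. \emph{Comm. Pure Appl. Math.} 77, 2024.
\bibitem{Bac} S. Bachmann. Well-posedness and stability for a class of stochastic delay differential equations with singular drift. \emph{Stoch. Dyn.} 18, 2018.
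\bibitem{CF} R. Cont, D.-A. Fourni\'e. Functional It\^o calculus and stochastic integral representation of martingales. \emph{Ann. Probab.} 41, 2013.
\bibitem{DFPR} G. Da Prato, F. Flandoli, E. Priola, M. R\"ockner. Strong uniqueness for stochastic evolution equations in Hilbert spaces perturbed by a bounded measurable drift. \emph{Ann. Probab.} 41, 2013.
\bibitem{Dav} A. M. Davie. Uniqueness of solutions of stochastic differential equations. \emph{Int. Math. Res. Not.}, 2007.
\bibitem{Dup} B. Dupire. Functional It\^o calculus. \emph{Quant. Finance} 19, 2019.
\bibitem{FP} N. Fournier, J. Printems. Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16, 2010.
\bibitem{HKWW} F. Hartung, T. Krisztin, H.-O. Walther, J. Wu. Functional differential equations with state-dependent delays: theory and applications. In \emph{Handbook of Differential Equations: Ordinary Differential Equations}, vol.~3. Elsevier, 2006.
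\bibitem{HS} E. Hausenblas, J. Seidler. A note on maximal inequality for stochastic convolutions. \emph{Czechoslovak Math. J.} 51, 2001.
\bibitem{HCR} E. Hess-Childs, K. Rowan. Sharp pathwise nonuniqueness for additive SDEs. arXiv:2604.23883.
\bibitem{Hua} X. Huang. Strong solutions for functional SDEs with singular drift. \emph{Stoch. Dyn.} 18, 2018.
\bibitem{HW} X. Huang, F.-Y. Wang. Functional SPDE with multiplicative noise and Dini drift. \emph{Ann. Fac. Sci. Toulouse Math.} 26, 2017.
\bibitem{KS} I. Karatzas, S. E. Shreve. \emph{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer, 1991.
\bibitem{KR} N. V. Krylov, M. R\"ockner. Strong solutions of stochastic equations with singular time dependent drift. \emph{Probab. Theory Related Fields} 131, 2005.
\bibitem{KuS} A. Kulik, M. Scheutzow. Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach. \emph{Ann. Probab.} 48, 2020.
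\bibitem{Kur} T. G. Kurtz. Weak and strong solutions of general stochastic models. \emph{Electron. Commun. Probab.} 19, 2014.
\bibitem{Le} K. L\^e. A stochastic sewing lemma and applications. \emph{Electron. J. Probab.} 25, 2020.
\bibitem{ORT} A. Ohashi, F. Russo, A. Teixeira. On path-dependent SDEs involving distributional drifts. arXiv:2002.02384.
\bibitem{Ros} M. Rosestolato. Functional It\=o calculus in Hilbert spaces and application to path-dependent Kolmogorov equations. arXiv preprint, June 2016.
\bibitem{SNF} B. Sz.-Nagy, C. Foia\c{s}. \emph{Harmonic Analysis of Operators on Hilbert Space}. North-Holland, 1970.
\bibitem{Tsi} B. S. Tsirelson. An example of a stochastic differential equation having no strong solution. \emph{Theory Probab. Appl.} 20, 1975.
\bibitem{Ust} A. S. \"Ust\"unel. Strong solutions of SDE's with rough coefficients. arXiv:2507.21592.
\bibitem{Ver} A. Yu. Veretennikov. On strong solutions and explicit formulas for solutions of stochastic integral equations. \emph{Math. USSR-Sb.} 39, 1981.
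\bibitem{Win} E. Winston. Uniqueness of the zero solution for delay differential equations with state dependence. \emph{J. Differential Equations} 7, 1970.
\bibitem{Zvo} A. K. Zvonkin. A transformation of the phase space of a diffusion process that removes the drift. \emph{Math. USSR-Sb.} 22, 1974.
\end{thebibliography}

\end{document}
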